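# A two-level foundation over iterated comprehension: the exact strength of the Minimalist Foundation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maietti's two-level foundation rests on an interpretation of an extensional type theory emTT in an intensional one, mTT. We strengthen this result at both ends. A much richer extensional theory, which includes a universe of all sets, is interpreted in a two-sorted fragment of mTT, and the interpretation preserves and reflects provability for second-order arithmetic.

It follows that both levels are conservative over intuitionistic arithmetical comprehension iterated below $\omega^\omega$. Their proof-theoretic ordinal, with or without excluded middle, is $\varphi\omega0$. This determines the strength of the Minimalist Foundation.

## 1 Introduction

In [Mai09] Maietti presented the Minimalist Foundation as a pair of type theories. Mathematics is developed in the extensional theory emTT, while the intensional theory mTT serves as a programming language. The main theorem there interprets emTT in a model of setoids over mTT. It also interprets the extension emTT$^{dp}$, which has arbitrary products and quotients of collections, over a corresponding extension mTT$^{dp}$.

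Maietti and Sabelli [MS24] later proved that mTT, emTT and classical emTT are equiconsistent. Both [MS24] and [CM24] list the exact strength of these theories as an open problem. The best upper bound we know is Feferman's $\widehat{ID}_1$, of ordinal $\varphi\varepsilon_00$ [MM15, IMMS18]. From below, the foundation is known to interpret ACA [CM24].

Here we determine how much of the intensional level is needed to implement the extensional one.

**Intensional level.** We use only numbers, predicates on numbers, arithmetical comprehension, and iteration of operations on predicates. We call this fragment W, after the iteration principle of Weyl [Wey18].

**Extensional level.** The theory we interpret, emTT$^+$, adds to emTT a collection of all sets, set-indexed products of collections, effective quotients of collections, propositional extensionality, and Church's thesis for type-theoretic functions.

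**Quotient model.** A type becomes a partial equivalence relation on pairs made of a program and a set of numbers. Programs never inspect the second component. The models of [MM15, IMMS18] code small propositions by numbers and decode them by fixed points. We store them in the second component, so that recursion toward a collection costs just one iteration. Equal types receive the same relation, and no canonical isomorphisms are needed.

**Related work.** Interpreting types by partial equivalence relations on untyped programs is a standard technique [Bee85, All87]. Closest in method is the work of van den Berg and Otten [BO23]. They model an impredicative type theory in higher-order arithmetic, with propositions as subsingletons and a universe of partial equivalence relations. We follow their plan of showing that the round trip through the model fixes arithmetic. Adams and Luo [AL10] match certain logic-enriched type theories with ACA$_0$ and ACA. Pitts [Pit26] models extensional universes by setoids, but in a much stronger intensional theory with induction-recursion.

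**Summary.** We prove the following.

- emTT$^+$ is interpretable in the fragment W of mTT (Theorem 4.6).
- mTT, emTT and emTT$^+$ prove exactly the second-order arithmetical sentences provable from arithmetical recursion along the orders below $\omega^\omega$, with full induction. This holds both intuitionistically and classically (Theorem 4.7).
- All these theories have ordinal $\varphi\omega0$, and so are strictly weaker than $\widehat{ID}_1$ (Theorem 4.8).
- Products indexed by collections cannot be added to emTT$^+$ in these results (Proposition 4.10).

## 2 The intensional level and its fragment W

We use the rules of mTT and emTT in the appendices of [Mai09]. As in [MS24], the passage between a small proposition and the corresponding element of $\mathsf{prop_s}$ is regarded as explicit (see Remark 4.9). A superscript $c$ on a theory denotes the addition of excluded middle for all its formulas or propositions.

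Let $\mathcal L_2$ be the language of second-order arithmetic, with set variables and symbols for all primitive recursive functions. A formula is *arithmetical* if it has no set quantifiers. We fix a bijective pairing $\langle-,-\rangle$ and write $X\doteq Y$ for $\forall k\,(k\in X\leftrightarrow k\in Y)$. The $m$-th *section* of $X$ is $X_m=\{k:\langle m,k\rangle\in X\}$. The set $X\oplus Y$ has $X$ and $Y$ as sections $0$ and $1$, and its other sections are empty.

**Def. 2.1.** The language of W extends $\mathcal L_2$ by set terms $F(\vec t,\vec S)$. The symbols $F$ and their axioms are generated as follows, each from earlier symbols.

- *Comprehension.* For an arithmetical $\phi(k,\vec m,\vec X)$ there is a symbol $F$ with $k\in F(\vec m,\vec X)\leftrightarrow\phi$.
- *Iteration.* For set terms $S(\vec m,\vec X)$ and $G(i,Z,\vec m,\vec X)$ there is a symbol $I$ with
$$I(0,\vec m,\vec X)\doteq S,\qquad I(i+1,\vec m,\vec X)\doteq G(i,I(i,\vec m,\vec X),\vec m,\vec X).$$

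In addition W has two-sorted intuitionistic logic, the axioms of Heyting arithmetic, and induction for all formulas.

We write $\{k:\phi\}$ for a comprehension term. By induction on the generation of symbols, all terms and formulas provably respect $\doteq$. Iteration symbols require an induction on $i$.

Put $\mathsf N\equiv List(\mathsf{N_1})$, with zero $\epsilon$ and successor $\mathsf{cons}(-,\star)$. Let $\mathcal P$ be $\mathsf N\to\mathsf{prop_s}$ in mTT and $\mathsf N\to\mathcal P(1)$ in emTT. We translate formulas $\phi$ of W to propositions $\phi^*$ of either theory.

- The two sorts become $\mathsf N$ and $\mathcal P$, and the logical symbols are kept.
- Equality of numbers becomes propositional equality.
- The formula $t\in S$ becomes the small proposition decoded from $\mathsf{Ap}(S^*,t^*)$.
- Comprehension symbols become $\lambda$-abstractions.
- Primitive recursion and iteration become list elimination toward $\mathsf N$ and $\mathcal P$ respectively.

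**Proposition 2.2.** *If W proves $\phi$, then mTT and emTT prove $\phi^*$. The same holds for the classical versions.*

**Proof.** The translation commutes with substitution. It sends arithmetical formulas to small propositions, so the $\lambda$-abstractions are well formed. List elimination acts toward every collection. This gives both the iteration terms and induction for all propositions.

The defining axioms follow from the conversion rules and substitution of equal terms in a type. Successor is injective because a predecessor is definable. It omits zero because recursion defines a small predicate that is true at zero and false at successors. The logical rules are rules of both theories. ∎

We next describe W within $\mathcal L_2$. The *basic orders* are generated from $1=\{0\}$ by
$$L+L'=\{\langle0,\alpha\rangle:\alpha\in L\}\cup\{\langle1,\alpha\rangle:\alpha\in L'\},\qquad L\cdot\omega=\{\langle i,\alpha\rangle:i\in\mathbb N,\ \alpha\in L\},$$
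both ordered lexicographically. They are primitive recursive, have type below $\omega^\omega$, and include the usual presentation of each $\omega^n$. Put $H_{<\alpha}=\{\langle\beta,k\rangle\in H:\beta<_L\alpha\}$. The $i$-th *block* of $H$ is $\{\langle\alpha,k\rangle:\langle\langle i,\alpha\rangle,k\rangle\in H\}$.

**Def. 2.3.** A set $H$ is an *$(L,\theta)$-hierarchy* if
$$\forall\alpha,k\ \big(\langle\alpha,k\rangle\in H\leftrightarrow\alpha\in L\wedge\theta(k,\alpha,H_{<\alpha})\big).$$
TR is intuitionistic arithmetic in $\mathcal L_2$ with full induction, arithmetical comprehension, and the existence of an $(L,\theta)$-hierarchy for every basic order $L$ and arithmetical $\theta$. Number and set parameters are allowed.

**Theorem 2.4.** *W is a conservative extension of TR, and W$^c$ of TR$^c$.*

**Proof.** We first show, by induction on $L$, that in W every arithmetical $\theta$ has an $(L,\theta)$-hierarchy given by a set term in the parameters. For $L=1$ use comprehension.

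For the other cases put $i*Y=\{\langle\langle i,\alpha\rangle,k\rangle:\langle\alpha,k\rangle\in Y\}$. By the induction hypothesis there is a term $G(i,Z)$ for the hierarchy of $\theta(k,\langle i,\alpha\rangle,Z\cup i*Y)$ along the $i$-th summand. Put
$$Z^0=\emptyset,\qquad Z^{i+1}=Z^i\cup i*G(i,Z^i).$$
For a sum only two steps are made, and $Z^2$ is the hierarchy. For $L\cdot\omega$ the sequence is given by an iteration symbol, and $\bigcup_iZ^i$ is the hierarchy. Hence W extends TR.

Conversely, TR proves transfinite induction along each basic order for all formulas, by induction on the order. So hierarchies are unique up to $\doteq$. Call an operation on numbers and sets *programmable* if it is given by $H_\top$, where $H$ is the $(L,\theta)$-hierarchy for a basic order $L$ with last element $\top$. Such an operation is provably total and respects $\doteq$. There are four closure properties.

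1. An operation defined by an arithmetical $\mathcal L_2$-formula is programmable, with $L=1$.
2. Programmable operations are closed under substitution of number terms and under composition. To feed the value of $(L,\theta)$ to $(L',\theta')$, use $L+L'$. Apply $\theta$ on the first block and $\theta'$ on the second, reading the relevant set parameter from row $\langle0,\top\rangle$.
3. If $F(m)$ is programmable, so is $\{\langle m,k\rangle:k\in F(m)\}$. Keep the order, and decide whether $\langle m,k\rangle$ enters row $\alpha$ by applying $\theta$, with parameter $m$, to $\{\langle\beta,j\rangle:\langle\beta,\langle m,j\rangle\rangle\in H_{<\alpha}\}$. For each $m$ this reproduces the hierarchy for $F(m)$.
4. If $G(i,Z)$ is programmable along $L$, so is its $n$-th iterate starting from $X$. Use $L\cdot\omega+1$. In block $i$ of $L\cdot\omega$ apply the formula for $G(i,Z)$. Here $Z$ is $X$ if $i=0$, and is the last row of block $i-1$ otherwise. Copy to the final row either $X$, if $n=0$, or the last row of block $n-1$. The part along $L\cdot\omega$ does not depend on $n$, so the iteration equations follow from uniqueness.

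Now assign to each symbol of W a programmable operation that provably satisfies its axiom. For iteration symbols use 2 and 4.

For a comprehension symbol, consider each atom $t\in S$ in its formula. Let $\vec y$ list the number variables of $S$ that are not parameters of the symbol. Replace the atom by $\langle\vec y,t\rangle\in Z$, with $Z$ a new variable. Then apply 1, and substitute $\{\langle\vec y,j\rangle:j\in S\}$ for $Z$ using 2 and 3.

Thus W is contained in an extension of TR by symbols for provably total operations. Such an extension is conservative [TvD88, §2.7]. The same proof works classically. ∎

For a primitive recursive order $\prec$ on $\mathbb N$, let $TI(\prec)$ be
$$\forall X\,\big(\forall n\,(\forall m\prec n\ m\in X\to n\in X)\to\forall n\ n\in X\big).$$
The *ordinal* of a theory is the supremum of the types of the well-orders $\prec$ for which it proves linearity and $TI(\prec)$.

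The next proof uses a forcing version of Friedman's translation [Fri78], in the manner of [CH99, Avi00].

**Proposition 2.5.** *W and W$^c$ prove the same $\Pi^0_2$ sentences and have the same ordinal.*

**Proof.** Let $\preceq$ be a primitive recursive order that is provably linear in W, and let $K$ be a downward closed set. Read $\vee$ and $\exists$ through their classical definitions. We define formulas $p\Vdash\phi$ and set terms $S^\sharp$ simultaneously:
$$\begin{array}{ll}
p\Vdash\bot & \text{iff } p\in K,\\
p\Vdash t=s & \text{iff } t=s\vee p\in K,\\
p\Vdash t\in S & \text{iff } \forall q,r\,(q\preceq p\wedge q\preceq r\wedge\langle r,t\rangle\in S^\sharp\to q\in K),\\
p\Vdash\phi\to\psi & \text{iff } \forall q\preceq p\,(q\Vdash\phi\to q\Vdash\psi).
\end{array}$$
Forcing commutes with $\wedge$ and with both universal quantifiers. Put $X^\sharp=X$ and $F(\vec t,\vec S)^\sharp=F^\sharp(\vec t,\vec S^\sharp,K)$. For the comprehension symbol of $\phi$, let $F^\sharp$ be $\{\langle r,k\rangle:r\Vdash\neg\phi\}$; this formula is arithmetical. For the iteration of $G$ from $S$, let $I^\sharp$ be the iteration of $G^\sharp$ from $S^\sharp$.

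By induction on $\phi$, W proves that:

- forcing is preserved downward;
- every $p\in K$ forces $\phi$;
- $p\Vdash\neg\neg\phi$ implies $p\Vdash\phi$.

For the last property at $t\in S$, note that $q\preceq r$ and $\langle r,t\rangle\in S^\sharp$ give $q\Vdash\neg(t\in S)$. Hence the rules of classical logic are sound for forcing.

A quantifier-free first-order $\phi$ is forced by $p$ iff $\phi\vee p\in K$, so the arithmetical axioms are forced. Induction for $\phi$ follows from induction for $p\Vdash\phi$. The iteration axioms are forced by construction. Finally, $p\Vdash k\in\{k:\phi\}$ unfolds to $p\Vdash\neg\neg\phi$, which gives comprehension. So each theorem of W$^c$ is, provably in W, forced by all $p$.

Suppose W$^c$ proves $\forall x\exists y\,R(x,y)$ with $R$ quantifier-free. Given $x$, use the usual order and $K=\{p:\exists y\,R(x,y)\}$. Every $p$ forces $\forall y\,\neg R(x,y)$, so $p\in K$. This proves the first claim. In particular, provable linearity transfers from W$^c$ to W.

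Suppose now that W$^c$ proves that $\prec$ is linear and $TI(\prec)$. Force along $\preceq$. Given a progressive $X$, let $K=\{p:\forall q\preceq p\ q\in X\}$, which is downward closed and progressive. Instantiate the forced set quantifier by $Y=\{\langle n,n\rangle:n\in\mathbb N\}$. Then
$$p\Vdash n\in Y\quad\text{iff}\quad\min(p,n)\in K.$$
Assume $q\Vdash\forall m\prec n\ m\in Y$, so that $\min(q,m)\in K$ for all $m\prec n$. If $q\prec n$, taking $m=q$ gives $q\in K$. If $n\preceq q$, every $m\prec n$ is in $K$, and so $n\in K$. In both cases $q\Vdash n\in Y$.

Thus $Y$ is forced to be progressive. By $TI(\prec)$ we get $n\Vdash n\in Y$, that is $n\in K\subseteq X$, for every $n$. ∎

## 3 The extensional level emTT$^+$

The theory emTT$^+$ is emTT together with the rules of Section 6. Its universe $\mathsf{Set}$ is a collection containing a name $\widehat A$ for *every* set $A$, and each $a\in\mathsf{Set}$ decodes to a set $\mathsf{Dec}(a)$. In particular, families of sets can be defined by recursion. The function collection $B\to\mathcal P(1)$ is now an instance of a set-indexed product.

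As usual, we read each rule as having its presuppositions among its premises. These are the formation judgements of the types and families it mentions, and the typing judgements of the terms it starts from. For example, eq-$\mathcal P$ presupposes that its two propositions are small. We also count weakening and substitution, including substitution of equal terms, among the rules.

We use one result of Maietti and Sabelli.

**Proposition 3.1** [MS24, §3.1]. *Rename $\mathsf{Id}$ to $\mathsf{Eq}$, $\mathsf{prop_s}$ to $\mathcal P(1)$, coding to $[-]$, decoding to $\mathsf{Eq}(\mathcal P(1),-,[\mathsf{tt}])$, and every proof-term constructor to $\mathsf{true}$. This sends derivable judgements of mTT to derivable judgements of emTT with propositional extensionality.*

The renaming sends the mTT version of $\phi^*$ to its emTT version. It extends to the classical theories by sending the witnesses of excluded middle to $\mathsf{true}$.

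We shall interpret raw expressions, so we need a syntactic notion of size.

**Def. 3.2.** The raw types $\mathsf{N_0}$, $\mathsf{N_1}$, $\bot$, $\mathsf{Dec}(a)$ and $\mathsf{Eq}(\mathcal P(1),a,b)$ are *small*. The types $\mathcal P(1)$ and $\mathsf{Set}$ are not. Any other raw type is small when all its immediate type components are.

Smallness is invariant under substitution of terms. By induction on derivations, only small types are judged to be sets or small propositions. We may therefore restrict the raw syntax so that the arguments of $List$, $+$, $[\phi]$ and $\widehat A$, and the domains of products, are small.

## 4 The quotient model

All reasoning about the model takes place in W.

We identify numbers with closed untyped $\lambda$-terms through a primitive recursive enumeration, and write $\approx$ for $\beta$-convertibility. Fix closed terms $\star,\mathsf p,\mathsf p_0,\mathsf p_1,\mathsf{inl},\mathsf{inr},\mathsf{case},\mathsf{nil},\mathsf{cons},\mathsf{rec}$ with
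$$\begin{gathered}
\mathsf p_i(\mathsf p\,u_0u_1)\approx u_i,\qquad \mathsf{case}\,(\mathsf{inl}\,u)fg\approx fu,\qquad \mathsf{case}\,(\mathsf{inr}\,u)fg\approx gu,\\
\mathsf{rec}\ \mathsf{nil}\ a\,l\approx a,\qquad \mathsf{rec}\,(\mathsf{cons}\,s\,c)\,a\,l\approx l\,s\,c\,(\mathsf{rec}\,s\,a\,l).
\end{gathered}$$
The constructors of sums and of lists are injective and distinct up to $\approx$. This follows from the Church–Rosser theorem, which is provable in Heyting arithmetic. For a coded sequence $\sigma$, let $\ell(\sigma)$ be the list of its entries, built from $\mathsf{nil}$ and $\mathsf{cons}$.

A *certificate* for $u$ consists of a sequence $\sigma$ and a conversion from $u$ to $\ell(\sigma)$. Being a certificate is decidable. We write $u\Downarrow\sigma$ if $\sigma$ is the sequence in the least certificate for $u$. Thus if $u\approx\ell(\tau)$, there is exactly one $\sigma$ with $u\Downarrow\sigma$; it has the same length as $\tau$ and convertible entries. We define $u\Downarrow\mathsf{inl}\,v$ and $u\Downarrow\mathsf{inr}\,v$ in the same way.

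A *point* is a pair $z=(u,X)$ of a number and a set. For $z=(u,X)$ and $z'=(u',X')$ put
$$\bar v=(v,\emptyset),\qquad \pi_iz=(\mathsf p_iu,X_i),\qquad z\cdot v=(uv,X_v),$$
and write $z\simeq z'$ when $u\approx u'$ and $X\doteq X'$. An *environment* $\rho$ assigns points to finitely many variables, so it is a tuple of terms of W. We write $\rho[z]$ for its extension at the variable under consideration.

### 4.1 The interpretation of emTT$^+$

**Def. 4.1.** By simultaneous recursion on raw syntax we define:

- for a type $A$, a formula $z\sim_{A,\rho}z'$;
- for a proposition $\phi$, a formula $[\![\phi]\!]_\rho$;
- for a term $a$, a point $[\![a]\!]_\rho=(|a|_\rho,\|a\|_\rho)$.

We omit $\rho$ where it is unchanged.

*Types.* With $z=(u,X)$ and $z'=(u',X')$, the formula $z\sim_Az'$ is as follows.
$$\begin{array}{l|l}
\mathsf{N_0},\ \mathsf{N_1} & \text{false, true}\\
\text{a proposition }\phi & [\![\phi]\!]\\
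\Sigma_{x\in B}C & \pi_0z\sim_B\pi_0z'\ \wedge\ \pi_1z\sim_{C,\rho[\pi_0z]}\pi_1z'\\
\Pi_{x\in B}C & \forall v,v'\,(\bar v\sim_B\bar v'\to z\cdot v\sim_{C,\rho[\bar v]}z'\cdot v')\\
B+C & \exists v,v'\,(u\approx\mathsf{inl}\,v\wedge u'\approx\mathsf{inl}\,v'\wedge\bar v\sim_B\bar v')\\
&\quad\vee\ \exists v,v'\,(u\approx\mathsf{inr}\,v\wedge u'\approx\mathsf{inr}\,v'\wedge\bar v\sim_C\bar v')\\
List(C) & \exists\sigma,\sigma'\,(u\approx\ell(\sigma)\wedge u'\approx\ell(\sigma')\wedge\mathrm{lh}\,\sigma=\mathrm{lh}\,\sigma'\wedge\forall j<\mathrm{lh}\,\sigma\ \ \bar\sigma_j\sim_C\bar\sigma'_j)\\
B/R & z\sim_Bz\ \wedge\ z'\sim_Bz'\ \wedge\ [\![R]\!]_{\rho[z,z']}\\
\mathcal P(1) & 0\in X\leftrightarrow0\in X'\\
\mathsf{Set} & X\doteq X'\text{, and }X\text{ codes a symmetric, transitive relation closed under }\approx\\
\mathsf{Dec}(a) & \langle u,u'\rangle\in\|a\|
\end{array}$$

*Propositions.* The map $[\![-]\!]$ commutes with $\bot,\wedge,\vee,\to$, and
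$$\begin{aligned}
[\![\mathsf{Eq}(B,a,b)]\!]&\ \equiv\ [\![a]\!]\sim_B[\![b]\!],\\
[\![\forall_{x\in B}\phi]\!]&\ \equiv\ \forall z\,(z\sim_Bz\to[\![\phi]\!]_{\rho[z]}),\\
[\![\exists_{x\in B}\phi]\!]&\ \equiv\ \exists z\,(z\sim_Bz\wedge[\![\phi]\!]_{\rho[z]}).
\end{aligned}$$
If $B$ is small, $z$ ranges only over the points $\bar v$, so a number quantifier is used. Otherwise it ranges over all points. Consequently *the formulas attached to small types are arithmetical*.

*Terms.* The number $|a|_\rho$ is obtained by substituting the numbers in $\rho$ into an untyped term $a^\circ$. It is primitive recursive in those numbers and independent of the sets in $\rho$.
$$\begin{array}{l|l|l}
a & a^\circ & \|a\|_\rho\\ \hline
x & x & \text{the set in }\rho(x)\\
\mathsf{true},\ \star,\ \mathsf{emp_o}(b) & \star & \emptyset\\
\epsilon,\ \mathsf{cons}(s,c) & \mathsf{nil},\ \mathsf{cons}\,s^\circ c^\circ & \emptyset\\
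\mathsf{inl}(b),\ \mathsf{inr}(b) & \mathsf{inl}\,b^\circ,\ \mathsf{inr}\,b^\circ & \emptyset\\
\langle b,c\rangle & \mathsf p\,b^\circ c^\circ & \|b\|\oplus\|c\|\\
\lambda x.c & \lambda x.c^\circ & \{\langle v,k\rangle:k\in\|c\|_{\rho[\bar v]}\}\\
\mathsf{Ap}(f,b) & f^\circ b^\circ & \text{the section of }\|f\|\text{ at }|b|\\
{[b]}\text{ in a quotient} & b^\circ & \|b\|\\
{[\phi]} & \star & \{k:[\![\phi]\!]\}\\
\widehat A & \star & \{\langle v,v'\rangle:\bar v\sim_A\bar v'\}\\
El_{\mathsf{N_1}}(t,c) & c^\circ & \|c\|\\
El_\Sigma(d,m) & m^\circ[\mathsf p_0d^\circ/x,\mathsf p_1d^\circ/y] & \|m\|_{\rho[\pi_0[\![d]\!],\pi_1[\![d]\!]]}\\
El_Q(q,l) & l^\circ[q^\circ/x] & \|l\|_{\rho[[\![q]\!]]}\\
El_+(d,b,c) & \mathsf{case}\,d^\circ(\lambda x.b^\circ)(\lambda y.c^\circ) & \text{see below}\\
El_{List}(s,a,l) & \mathsf{rec}\,s^\circ a^\circ(\lambda xyw.l^\circ) & \text{see below}
\end{array}$$
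The set for $El_+(d,b,c)$ is
$$\{k:\exists v\,\big((|d|\Downarrow\mathsf{inl}\,v\wedge k\in\|b\|_{\rho[\bar v]})\vee(|d|\Downarrow\mathsf{inr}\,v\wedge k\in\|c\|_{\rho[\bar v]})\big)\}.$$
For lists, write $s_i=\ell(\sigma{\restriction}i)$ and define points $e_i(\rho,\sigma)=(r_i,Z^i)$ by
$$r_i=\mathsf{rec}\ s_i\ |a|\ |\lambda xyw.l|,\qquad Z^0=\|a\|,\qquad Z^{i+1}=\|l\|_{\rho[\bar s_i,\bar\sigma_i,(r_i,Z^i)]}.$$
Since $r_i$ is primitive recursive in the numerical data, $Z^i$ is given by an iteration symbol. We put
$$\|El_{List}(s,a,l)\|=\{k:\exists\sigma\,(|s|\Downarrow\sigma\wedge k\in Z^{\mathrm{lh}\,\sigma})\}.$$
All the comprehensions used are arithmetical, so these are set terms of W.

**Lemma 4.2.** *The interpretation of an expression depends only on the values of its free variables. The interpretation of $E[b/x]$ at $\rho$ provably agrees with that of $E$ at $\rho[[\![b]\!]_\rho]$. Here numbers agree up to equality, sets up to $\doteq$, and formulas up to equivalence.*

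**Proof.** We have $(a[b/x])^\circ=a^\circ[b^\circ/x]$ syntactically. So the numbers are equal, and in particular have the same least certificates. The rest is an induction on $E$, using that W respects $\doteq$ and that substitution preserves smallness. For $El_{List}$ one also uses induction on $i$. ∎

For $\Gamma\equiv x_1\in A_1,\dots,x_n\in A_n$, let $\rho\sim_\Gamma\rho'$ mean that $\rho(x_j)\sim_{A_j,\rho}\rho'(x_j)$ for all $j$.

**Def. 4.3.** A type $A$ is *good* over $\Gamma$ if W proves that $\rho\sim_\Gamma\rho'$ implies:

- (G1) $\sim_{A,\rho}$ is symmetric and transitive;
- (G2) if $z\sim_{A,\rho}z'$ and $z'\simeq z''$, then $z\sim_{A,\rho}z''$;
- (G3) $\sim_{A,\rho}$ and $\sim_{A,\rho'}$ coincide;
- (G4) for small $A$: $(u,X)\sim_{A,\rho}(u',X')$ iff $\bar u\sim_{A,\rho}\bar u'$.

A context is *valid* if each of its types is good over the preceding part. A judgement is *valid* if its context is valid, its types are good, and W proves the following from $\rho\sim_\Gamma\rho'$.

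- For $A=B\ type$: the relations $\sim_{A,\rho}$ and $\sim_{B,\rho}$ coincide.
- For $a\in A$: $[\![a]\!]_\rho\sim_{A,\rho}[\![a]\!]_{\rho'}$.
- For $a=b\in A$: $[\![a]\!]_\rho\sim_{A,\rho}[\![b]\!]_{\rho'}$.

**Lemma 4.4.** *Every rule of emTT$^+$ other than CT preserves validity.*

**Proof.** For a valid $\Gamma$ the relation $\sim_\Gamma$ is symmetric and transitive, by (G1) and (G3). Fix $\rho\sim_\Gamma\rho'$. We use two consequences of the definitions throughout.

- (A) Replacing the value of a variable by a related point leaves the relation of a good family unchanged. It changes the value of a valid term to a related one.
- (B) If $A$ is small and good and $z=(u,X)\sim_Az$, then $z\sim_A\bar u$, by (G4).

The structural rules and the inclusions between kinds follow from the definitions, Lemma 4.2 and (A). So does the goodness of substituted types in the conclusions of rules.

The relation attached to a compound type depends only on the relations of its component types and the classes of its component terms. This gives (G3) and the congruence rules for types. For each term constructor we compare its values at $\rho$ and $\rho'$. These comparisons never use that the subterms on the two sides are identical, so they also prove the congruence rules for terms.

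*Logic.* A proposition is good exactly when its truth is invariant under $\sim_\Gamma$, and the connectives, quantifiers and $\mathsf{Eq}$ preserve this property. By (A) and (B), restricting a quantifier over a small type to the points $\bar v$ does not change its meaning.

A hypothesis $x\in\phi$ contributes just $[\![\phi]\!]$ to $\sim_\Gamma$, and $a\in\phi$ asserts just $[\![\phi]\!]$. So the logical rules become inferences of intuitionistic logic. The rules prop-mono, prop-true, I-Eq, E-Eq and propositional extensionality hold by definition.

*Empty set and singleton.* Both are good. The premise of E-Em refutes $\rho\sim_\Gamma\rho'$. All points are related in $\mathsf{N_1}$. By (A), a family over it has the same relation at $[\![t]\!]$ as at $[\![\star]\!]$, which gives its elimination and conversion rules.

*Indexed sums.* Conditions (G1) and (G2) follow from those for $B$ and $C$, using (A). Condition (G4) follows using (B) as well. We have
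$$\pi_0[\![\langle b,c\rangle]\!]\simeq[\![b]\!],\qquad \pi_1[\![\langle b,c\rangle]\!]\simeq[\![c]\!].$$
This gives introduction, and conversion by (A).

If $[\![d]\!]_\rho\sim[\![d]\!]_{\rho'}$, their projections give related extensions of $\rho$ and $\rho'$, at which the values of $m$ are related. Moreover $[\![d]\!]$ is related to the pair of its projections, so the target family has the same relation at both. This gives elimination.

*Products.* Let $\bar v\sim_B\bar v'$, so that $C$ has the same relation at $\bar v$ and $\bar v'$. If $z\sim z'$, then $z\cdot v'\sim z'\cdot v$, which gives symmetry. If also $z'\sim z''$, then $z\cdot v\sim z'\cdot v\sim z''\cdot v'$, which gives transitivity. Conditions (G2) and (G4) are inherited from $C$.

By definition,
$$[\![\lambda x.c]\!]\cdot v\simeq[\![c]\!]_{\rho[\bar v]},\qquad[\![\mathsf{Ap}(f,b)]\!]=[\![f]\!]\cdot|b|.$$
The first formula gives introduction, and the two together give $\eta$. Since $B$ is small, (B) gives $[\![b]\!]\sim_B\overline{|b|}$. With (A), this gives elimination and $\beta$.

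*Quotients.* The premises say that $[\![R]\!]$ is an equivalence relation on the domain of $\sim_B$, invariant under $\sim_B$. It therefore contains $\sim_B$. This gives (G1), (G2) and, with (B), (G4). Introduction, eq-Q and effectiveness are immediate.

For elimination put $z=[\![q]\!]_\rho$ and $z'=[\![q]\!]_{\rho'}$. They lie in the domain of $\sim_B$ and satisfy $[\![R]\!]$. The compatibility premise and the typing premise for $l$ give, in turn,
$$[\![l]\!]_{\rho[z]}\sim[\![l]\!]_{\rho[z']}\sim[\![l]\!]_{\rho'[z']}.$$
The target family has the same relation at $z$ and $z'$, because $z\sim_{B/R}z'$. Conversion follows from Lemma 4.2.

*Disjoint sums.* Goodness follows from the injectivity and distinctness of the constructors, and introduction from (G4).

Suppose $[\![d]\!]_\rho\sim[\![d]\!]_{\rho'}$ through the left summand; the other case is symmetric. Then $|d|_\rho\Downarrow\mathsf{inl}\,v$ and $|d|_{\rho'}\Downarrow\mathsf{inl}\,v'$, with $\bar v\sim_B\bar v'$. The values of $El_+(d,b,c)$ are $\simeq$ to $[\![b]\!]_{\rho[\bar v]}$ and $[\![b]\!]_{\rho'[\bar v']}$. These are related in the target family at $\overline{\mathsf{inl}\,v}$, a point related to $[\![d]\!]$. If $d$ is $\mathsf{inl}(t)$, then $\bar v\sim_B[\![t]\!]$, and (A) gives conversion.

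*Lists.* Goodness and introduction are proved as for disjoint sums. By construction,
$$e_0\simeq[\![a]\!],\qquad e_{i+1}\simeq[\![l]\!]_{\rho[\bar s_i,\bar\sigma_i,e_i]}\ \ (i<\mathrm{lh}\,\sigma),\qquad[\![El_{List}(s,a,l)]\!]\simeq e_{\mathrm{lh}\,\sigma}\ \text{ if }|s|\Downarrow\sigma.$$
Let $M$ be the target family. We claim that if $\sigma,\sigma'$ have length at least $i$ and their first $i$ entries are related in $C$, then
$$e_i(\rho,\sigma)\sim_{M,\rho[\bar s_i]}e_i(\rho',\sigma').\tag{$*$}$$
We use induction on $i$, which W allows even if $M$ involves set quantifiers. The base case is the premise on $a$. In the step, the triples $(\bar s_i,\bar\sigma_i,e_i)$ on the two sides form related extensions of $\rho$ and $\rho'$, so the premise on $l$ applies.

Taking $|s|_\rho\Downarrow\sigma$ and $|s|_{\rho'}\Downarrow\sigma'$ in $(*)$ gives elimination. Conversion at $\epsilon$ is the first formula above.

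For conversion at $\mathsf{cons}(s,c)$, let $|s|\Downarrow\sigma$ with $\mathrm{lh}\,\sigma=n$, and let $|\mathsf{cons}(s,c)|\Downarrow\tau$. The value of the left side is $\simeq$ to that of $l$ at
$$\overline{\ell(\tau{\restriction}n)},\qquad\bar\tau_n,\qquad e_n(\rho,\tau).$$
The first two points are related to $[\![s]\!]$ and $[\![c]\!]$. By $(*)$, the third is related to $e_n(\rho,\sigma)\simeq[\![El_{List}(s,a,l)]\!]$. Now apply (A) and Lemma 4.2.

*Power collection of the singleton.* This type is good, and $0\in\|[\phi]\|$ is equivalent to $[\![\phi]\!]$. Introduction, eq-$\mathcal P$, eff-$\mathcal P$ and $\eta$-$\mathcal P$ follow at once.

*Universe.* The type $\mathsf{Set}$ is good. If $A$ is small and good, then $\|\widehat A\|$ codes a relation of the required kind by (G1) and (G2), and it is invariant by (G3). If $a\in\mathsf{Set}$ is valid, $\mathsf{Dec}(a)$ is good by definition. The equation $\mathsf{Dec}(\widehat A)=A$ is (G4). Finally $\|\widehat{\mathsf{Dec}(a)}\|\doteq\|a\|$, since pairing is bijective. ∎

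**Lemma 4.5.** *For every $\mathcal L_2$-sentence $\phi$, W proves $[\![\phi^*]\!]\leftrightarrow\phi$.*

**Proof.** Say that $u$, or a point $(u,X)$, *names* the number $n$ if $u\approx\ell(\sigma)$ for some $\sigma$ of length $n$. Points are related in $\mathsf N$ exactly when they name the same number. Each $n$ is named by the list $\nu(n)$ of $n$ copies of $\star$.

For a primitive recursive $f$, if the arguments name $\vec n$, then the value of $f^*$ names $f(\vec n)$. This follows by induction on the definition of $f$. In the recursion case, use number induction and the conversion rules validated in Lemma 4.4.

Say that $(u,X)$ *names* the set $Y$ if $0\in X_v\leftrightarrow n\in Y$ whenever $v$ names $n$. A point is in the domain of $\sim_{\mathcal P}$ exactly when it names a set, namely $\{n:0\in X_{\nu(n)}\}$. Each $Y$ is named by
$$(\star,\{\langle v,k\rangle:\exists n\,(n\in Y\wedge v\text{ names }n)\}).$$

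We prove by induction on an $\mathcal L_2$-formula $\phi$ that $[\![\phi^*]\!]_\rho\leftrightarrow\phi$ whenever $\rho$ names the values of its free variables. For atoms this is what we have just shown, and the connectives are immediate. For quantifiers, every number or set has a name, and every point of the relevant domain is a name. ∎

**Theorem 4.6 (validity of emTT$^+$ in W).** *Every derivable judgement of emTT$^+$ is valid. Hence its interpretation is provable in mTT. The same holds for $(\mathrm{emTT}^+)^c$, with W$^c$ and mTT$^c$ in place of W and mTT.*

**Proof.** By Lemma 4.4 only CT remains. Let $(u,X)$ be in the domain of $\mathsf N\to\mathsf N$. For each $n$ the term $u\,\nu(n)$ names exactly one $m$, and this relation between $u,n,m$ is $\Sigma^0_1$. By the $s$-$m$-$n$ theorem there is an index $e$ for the algorithm that searches for $m$. Thus
$$\forall n\,\exists y\,\big(T(e,n,y)\wedge u\,\nu(n)\text{ names }U(y)\big).$$
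If $v$ names $n$, then $uv$ names the same number as $u\,\nu(n)$. By the treatment of primitive recursive functions in Lemma 4.5, the point $\overline{\nu(e)}$ witnesses the interpretation of CT.

Over W$^c$, excluded middle is valid because $[\![-]\!]$ commutes with the connectives. The assertions about mTT follow from Proposition 2.2. ∎

A closed type thus gives an object of Maietti's quotient model, with support $\Sigma_{z\in\mathsf N\times\mathcal P}\,(z\sim_Az)^*$. Our interpretation is nevertheless different from hers: function sets consist of programs and need not be the exponentials of that model.

### 4.2 What the two levels prove

We say that a type theory proves an $\mathcal L_2$-sentence $\phi$ when it derives an inhabitant of $\phi^*$.

**Theorem 4.7 (conservativity).** *The theories*
$$\mathrm{TR},\quad\mathrm W,\quad\mathrm{mTT},\quad\mathrm{emTT},\quad\mathrm{emTT}^+$$
*prove the same $\mathcal L_2$-sentences. So do their five classical versions.*

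**Proof.** TR and W agree by Theorem 2.4. A sentence provable in W is provable in mTT and emTT by Proposition 2.2. A sentence provable in either of these is provable in emTT$^+$, by Proposition 3.1 or by inclusion. If emTT$^+$ proves $\phi$, then W proves $[\![\phi^*]\!]$ by Theorem 4.6, and hence $\phi$ by Lemma 4.5. Each step also holds classically. ∎

To compute the ordinal we use two known facts. The theory $\Sigma^1_1\text{-DC}_0$ is ACA$_0$ with dependent choice for $\Sigma^1_1$ formulas.

1. $\Sigma^1_1\text{-DC}_0$ has ordinal $\varphi\omega0$. Its $\Pi^1_2$ theorems are provable in $(\Pi^0_1\text{-CA})_{<\omega^\omega}$, the classical theory asserting, for each $n$, that the jump of any set can be iterated along $\omega^n$ [Can86].
2. For each $\Sigma^1_3$ sentence $\psi$, $\Sigma^1_1\text{-DC}_0$ proves that if $\psi$ holds, then every set belongs to a countable coded $\omega$-model of $\mathrm{ACA}_0+\psi$ [Sim09, Theorem VIII.5.12].

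**Theorem 4.8 (exact strength).** *The ten theories of Theorem 4.7 have ordinal $\varphi\omega0$ and prove the same $\Pi^0_2$ sentences as $\Sigma^1_1\text{-DC}_0$. The five classical ones prove the same $\Pi^1_2$ sentences as $\Sigma^1_1\text{-DC}_0$.*

**Proof.** TR$^c$ contains $(\Pi^0_1\text{-CA})_{<\omega^\omega}$. By fact 1, it proves all $\Pi^1_2$ theorems of $\Sigma^1_1\text{-DC}_0$.

Conversely, $\Sigma^1_1\text{-DC}_0$ proves every hierarchy axiom, by induction on the basic order. The argument is that of Theorem 2.4, with dependent choice supplying the sequence of blocks for $L\cdot\omega$.

Suppose TR$^c$ proves $\forall X\exists Y\,\theta$, with $\theta$ arithmetical. The proof uses finitely many hierarchy axioms, whose conjunction is equivalent to a $\Pi^1_2$ sentence $\psi$. Work in $\Sigma^1_1\text{-DC}_0$ and fix $X$. By fact 2, $X$ lies in a coded $\omega$-model of $\mathrm{ACA}_0+\psi$. Each instance of induction holds in this model, because its relativization is arithmetical. So the model satisfies $\exists Y\,\theta$, and this statement is upward absolute.

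Hence TR$^c$ and $\Sigma^1_1\text{-DC}_0$ have the same $\Pi^1_2$ theorems, and therefore the same ordinal. Theorem 4.7 and Proposition 2.5 give the remaining claims. ∎

**Remark 4.9.** The results also cover the notation of [Mai09], where the coercions for $\mathsf{prop_s}$ are silent. Insert them according to whether an expression is used as a term or as a type. This commutes with substitution up to replacing $\mathsf{Eq}(\mathcal P(1),[\phi],[\mathsf{tt}])$ by $\phi$. These two propositions have provably equivalent interpretations, so validity is unaffected.

### 4.3 Products over collections cannot be added

The theory emTT$^+$ contains all the rules of emTT$^{dp}$ except those for products indexed by collections. This exception is necessary.

**Proposition 4.10.** *Both mTT$^{dp}$ and emTT$^{dp}$ prove the consistency of W, and none of the theories of Theorem 4.7 does. Hence no interpretation of emTT$^{dp}$ in mTT fixes $\Pi^0_1$ sentences up to provable equivalence.*

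**Proof.** W is true in the standard model, so by Gödel's theorem it does not prove its own consistency. By Theorem 4.8, neither do the other theories.

In mTT$^{dp}$ or emTT$^{dp}$ we construct a truth definition for W, using the collection $\mathcal P\to\mathcal P$. An assignment is a pair $(s,X)$. The coded sequence $s$ gives the values of the number variables, and $X_j$ gives the value of the $j$-th set variable. Number terms are evaluated by the usual provably total $\Sigma^0_1$ relation. Rank set terms and formulas so that each outranks its immediate subexpressions, and $F(\vec t,\vec S)$ also outranks the expressions defining $F$.

Fix $M\in\mathcal P$. By list elimination define $V_d\in\mathcal P\to\mathcal P$, starting from $V_0(X)=\emptyset$. The proposition $\langle e,s,k\rangle\in V_{d+1}(X)$ is the Tarski clause for "$k$ belongs to the set term $e$", or "the formula $e$ is true", at $(s,X)$. Expressions of lower rank are evaluated by $V_d$. The clauses for variables, atoms, connectives and number quantifiers are the usual ones. The others are these.

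- A set quantifier on the $j$-th variable becomes a number quantifier on $m$. The body is evaluated by applying $V_d$ to $X$ with its $j$-th section replaced by $M_m$.
- For a comprehension term, $V_d$ evaluates the arguments. Their values form a new assignment, at which $V_d$ evaluates the defining formula.
- For an iteration term, $V_d$ likewise supplies the initial set and the step operation. These are iterated by list elimination toward $\mathcal P$.

Each clause is a small proposition, so the definition is legitimate.

Induction on $d$ shows that $V_d$ respects $\doteq$, and that $V_d$ and $V_{d+1}$ agree on expressions of rank below $d$. The stabilized values therefore satisfy the Tarski clauses. By induction on rank, they depend only on the free variables and commute with substitution.

The values of set terms do not depend on $M$. So we may choose $M$ with $M_e$ the value of the closed set term coded by $e$, and empty for other $e$. By the substitution property, a set term evaluated at sections of $M$ has a section of $M$ as its value.

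The quantifier rules are thus sound for assignments with values among these sections. The defining axioms hold by construction, and the induction axioms hold by induction on $\mathsf N$. Induction on derivations now shows that $\bot$ is not derivable in W. ∎

## 5 Future work

Our model is complete for $\mathcal L_2$-sentences, but it does not identify the internal language of the setoid model, which was asked for in [Mai09].

We also have not treated the axiom of choice. The consistency of mTT with choice and Church's thesis is known relative to $\widehat{ID}_1$ [IMMS18]. It is natural to ask whether W suffices, with the set component of a point recording the realizers of a small proposition.

## 6 Appendix: The typed calculus emTT$^+$

The following rules are added to emTT. Each new constructor also comes with the rules saying that it preserves equality.

**Quotient collections.** The formation, introduction, equality, elimination, conversion and effectiveness rules for $B/R$, with $B$ any collection and $R$ any equivalence relation on it, as in emTT$^{dp}$.

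**Set-indexed products.**
$$\frac{B\ set\qquad C(x)\ col\ [x\in B]}{\Pi_{x\in B}C(x)\ col}$$
The abstraction, application, $\beta$ and $\eta$ rules are those of product sets.

**Universe of sets.**
$$\mathsf{Set}\ col\qquad\frac{A\ set}{\widehat A\in\mathsf{Set}}\qquad\frac{a\in\mathsf{Set}}{\mathsf{Dec}(a)\ set}\qquad\frac{A\ set}{\mathsf{Dec}(\widehat A)=A\ set}\qquad\frac{a\in\mathsf{Set}}{\widehat{\mathsf{Dec}(a)}=a\in\mathsf{Set}}$$

**Propositional extensionality.**
$$\frac{\phi\ prop\qquad\psi\ prop\qquad\mathsf{true}\in\phi\leftrightarrow\psi}{\phi=\psi\ prop}$$
The same rule is added with $prop_s$ throughout.

**Church's thesis (CT).** With $T$ and $U$ Kleene's computation predicate and output function,
$$\mathsf{true}\in\forall_{f\in\mathsf N\to\mathsf N}\ \exists_{e\in\mathsf N}\ \forall_{x\in\mathsf N}\ \exists_{y\in\mathsf N}\ \big(T(e,x,y)\wedge\mathsf{Eq}(\mathsf N,U(y),\mathsf{Ap}(f,x))\big).$$
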